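\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{a4wide}
\usepackage[UKenglish]{babel}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pd}{\dim_\textup{P}}
\newcommand{\bd}{\dim_\textup{B}}
\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}

\title{A direct approach to parabolic carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fraser and Jurga gave a pressure formula for the $L^q$-spectrum of measures on parabolic carpets. We give a short proof of it for $q>0$, with no inducing, zeta function or bounded distortion. The proof applies to all quasi-Bernoulli measures, and to all weakly quasi-Bernoulli measures for which the system contracts exponentially on average. A separate argument treats $q=0$, that is, the box and packing dimensions, for all $C^{1+\textup{Lip}}$ carpets and for those of Manneville--Pomeau type. The original hypotheses have to be changed: we show by example that under them the formula can fail at any given $q\geq 0$.
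\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Parabolic carpets and their measures}

The $L^q$-spectrum of a self-affine measure on a carpet is the root of a pressure which involves the spectra of the two coordinate projections, see Feng and Wang \cite{fengwang} and Fraser \cite{fraser}. Falconer, Fraser and Lee \cite{ffl} extended this to certain nonlinear uniform contractions. On the line there is also a well-developed theory which allows parabolic fixed points \cite{gelfertrams, jordanrams, parifs, urbanski}. Fraser and Jurga \cite{fj} brought these subjects together, and this paper concerns their main theorem.

Let $\I$ be a finite alphabet and consider maps $S_i(x,y)=(f_i(x),g_i(y))$, $i\in\I$, of $[0,1]^2$ into itself, subject to the following conditions and the same conditions for the $g_i$.
\begin{enumerate}
\item[A1] Each $f_i$ is $C^{1+\alpha_f}$, where $\alpha_f\in(0,1]$, and $|f_i(x)-f_i(y)|<|x-y|$ for $x\neq y$.
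\item[A2] No $f_i'$ vanishes.
\item[A3] Either $f_i=f_j$, or $f_i((0,1))$ and $f_j((0,1))$ are disjoint. Also $S_i\neq S_j$ for $i\neq j$.
\end{enumerate}
The map $f_i$ is \emph{parabolic} if $|f_i'|=1$ at its fixed point. Letters $i,j$ are in the same \emph{column} if $f_i=f_j$ and in the same \emph{row} if $g_i=g_j$. As in \cite[Lemma 2.1]{fj}, we assume there are at least two columns and two rows. For a word $u=i_1\dots i_n\in\I^*$ put $|u|=n$ and $S_u=(f_u,g_u)=S_{i_1}\circ\dots\circ S_{i_n}$. Let $\Pi:\Sigma=\I^{\mathbb N}\to[0,1]^2$ be the coding map. The set $F=\Pi(\Sigma)$ is a \emph{parabolic carpet}. We call it \emph{diagonal} if $f_i=g_i$ for all $i$, in which case it is a copy of a parabolic Cantor set.

Let $\PP$ be a fully supported Borel probability measure on $\Sigma$, let $p(u)=\PP([u])$ be the mass of the cylinder $[u]$, and let $\mu=\PP\circ\Pi^{-1}$. These measures are \emph{weakly quasi-Bernoulli} if there are $c_n\geq1$ with $c_n^{1/n}\to1$ such that, for all words $u_1,\dots,u_k$,
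\begin{equation}\label{wqb}
\prod_{l=1}^k c_{|u_l|}^{-1}\leq\frac{p(u_1\dots u_k)}{p(u_1)\cdots p(u_k)}\leq\prod_{l=1}^k c_{|u_l|}.
\end{equation}
They are \emph{quasi-Bernoulli} if $(c_n)$ can be chosen bounded. We assume \eqref{wqb} throughout.

\subsection{Spectra and pressure}

For $q\geq0$ and a finite measure $\nu$ put $D_\delta(\nu)=\sum_Q\nu(Q)^q$, the sum being over the $\delta$-mesh cubes of positive measure. The upper and lower limits of $\log D_\delta(\nu)/\log(1/\delta)$ as $\delta\to0$ are denoted by $\overline\tau_\nu(q)$ and $\underline\tau_\nu(q)$. When they agree, their value is the \emph{$L^q$-spectrum} $\tau_\nu(q)$. For $q=0$ they are the upper and lower box dimensions of the support.

Let $w(u)$ and $h(u)$ be the width and height of $S_u([0,1]^2)$, and let $L(u)$ be the larger and $\ell(u)$ the smaller of the two. Let $t_f=\tau_{\pi_1\mu}(q)$ and $t_g=\tau_{\pi_2\mu}(q)$, where $\pi_1,\pi_2$ are the coordinate projections. Put $t(u)=t_f$ if $w(u)\geq h(u)$, and $t(u)=t_g$ otherwise. Define
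\[
\Phi^s(u)=p(u)^q\left(\frac{L(u)}{\ell(u)}\right)^{t(u)}\ell(u)^s,\qquad Z_n(s)=\sum_{u\in\I^n}\Phi^s(u),\qquad P(s,q)=\lim_{n\to\infty}Z_n(s)^{1/n},
\]
and
\[
\beta(q)=\inf\{s\in\R:P(s,q)\leq1\}.
\]
The existence of $t_f$, $t_g$ and $P$ is part of what we prove. For a diagonal carpet $\Phi^s(u)=p(u)^qw(u)^s$, so $t_f$ and $t_g$ are not needed. In \cite{fj} extremal derivatives are used in place of side lengths, which gives the same pressure by Lemma \ref{tempered}.

The infimum defining $\beta$ is printed in \cite{fj} over $s>0$. This has to be read as $s\in\R$ when $q>1$, since Lebesgue measure on the square has spectrum $2(1-q)<0$. For $q\leq1$ spectra are non-negative, and so our theorems hold with either reading.

\subsection{Notation}

The symbols $\lesssim$, $\gtrsim$ and $\approx$ denote comparison up to positive constants. These constants may depend on the system, the measure and the fixed exponents, but not on the scale or on the words being varied. Terms $e^{o(n)}$ are uniform over words of length $n$. We write $\norm{\cdot}$ for the supremum norm on $[0,1]$, $|J|$ for the length of an interval, and $N_\delta(X)$ for the least number of closed cubes of side $\delta$ which cover $X$. A family of maps has \emph{bounded distortion} on $J$ if $|f'(x)|\approx|f'(y)|$ uniformly over $f$ in the family and $x,y\in J$.

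\subsection{A first example}\label{first}

Theorem 6.1 of \cite{fj} asserts that $\tau_\mu(q)=\beta(q)$ for all $q\geq0$, and that $\bd F=\pd F=\beta(0)$, under \eqref{wqb} and the following hypothesis.
\begin{enumerate}
\item[(H)] There is a letter $i_0$ with $\norm{f_{i_0}'},\norm{g_{i_0}'}<1$ such that $p(uv)\approx p(u)p(v)$ for words $u,v$ ending in $i_0$. Moreover, $\sum w(u)^{\alpha_f}$ and $\sum h(u)^{\alpha_g}$ converge, where $u$ runs over the words whose only $i_0$ is their last letter, and repeated maps $f_u$, respectively $g_u$, are counted once.
\end{enumerate}
In this generality the assertion is false. The pressure ignores subexponential factors, but near a parabolic point these factors can determine the spectrum. Our first example uses a renewal measure of the kind studied by Hofbauer \cite{hofbauer}.

\begin{prop}\label{ex1}
There is a non-atomic measure on a real analytic parabolic carpet which satisfies \eqref{wqb} and \textup{(H)}, and for which $\beta(q)<0=\tau_\mu(q)$ for every $q>1$.
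\end{prop}

\begin{proof}
Take the diagonal carpet with $f_1(x)=x/(1+2x)$ and $f_2(x)=(x+2)/3$, so that $f_1^n(x)=x/(1+2nx)$. For $n\geq0$ let
\begin{equation}\label{masses}
T_n=\frac1{\log(n+e)},\qquad m_n=T_n-T_{n+1}\sim\frac{1}{n(\log n)^2}.
\end{equation}
Let $\PP$ be the law of a concatenation of independent words, each equal to $1^n2$ with probability $m_n$. It has no atoms, and (H) holds with $i_0=2$ and $\alpha_f=\alpha_g=1$. If $u$ ends with exactly $a$ ones and $v$ begins with exactly $b$ ones, then $p(uv)/(p(u)p(v))$ equals $m_{a+b}/(T_am_b)$ or $T_{a+b}/(T_aT_b)$. Since $m_{n+1}/m_n\to1$ and $T_{n+1}/T_n\to1$, this is $e^{o(a)}$ uniformly in $b$. Induction on $k$ gives \eqref{wqb}.

The square $[0,1/(1+2n)]^2$ has mass $T_n$, so $\tau_\mu(q)=0$ for $q>1$. On the other hand $\sum m_n^q<1$, so by dominated convergence there is $s<0$ with
\[
R:=\sum_{n\geq0}m_n^q\big(3(1+2n)^2\big)^{|s|}<1.
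\]
Every word is a concatenation of words $1^n2$ followed by a run of ones, and $(f_1^n)'\geq(1+2n)^{-2}$. Hence $Z_n(s)\leq(1+2n)^{2|s|}\sum_{k\geq0}R^k$, and $\beta(q)\leq s$.
\end{proof}

In \S\ref{examples} we give counterexamples for every $q\in[0,1]$ as well. One step at which the argument of \cite{fj} breaks down is the identification of the root of the pressure with the critical exponent of a zeta function \cite[Propositions 3.3 and 5.4]{fj}. For a Cantor set with a parabolic map $f_i$ and $q=0$, that zeta function is at least $\sum_n\norm{(f_i^n)'}^s=\infty$ for every $s$.

\subsection{Results and organisation}

It is therefore impossible to prove \cite[Theorem 6.1]{fj} exactly as printed. We prove the following corrected form, in which (H) is not assumed. Precise statements are given in Theorems \ref{lqthm} and \ref{boxthm}.

\begin{theorem*}
If the mean diameter of the $n$th level rectangles decays exponentially, as it does for every quasi-Bernoulli measure, then $\tau_\mu(q)=\beta(q)$ for all $q>0$. If the maps are $C^{1+\textup{Lip}}$, or satisfy a modified summability condition, then $\tau_\mu(0)=\bd F=\pd F=\beta(0)$.
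\end{theorem*}

In particular, every conclusion of \cite[Theorem 6.1]{fj} holds for quasi-Bernoulli measures on $C^{1+\textup{Lip}}$ carpets and on carpets built from Manneville--Pomeau maps.

The argument in \cite{fj} compares the pressures and zeta functions of the given system, an infinite induced system and its finite truncations. It does so first on the line and then in the plane, where it separates submultiplicative and supermultiplicative regimes. For $q>0$ we replace all of this by two observations. For the upper bound, words longer than a large multiple of $\log(1/\delta)$ carry negligible mass, and for shorter words every subexponential error is $\delta^{o(1)}$. For the lower bound, rectangles of essentially one shape carry a proportion $\gtrsim n^{-2}$ of $Z_n(s)$, and these can be concatenated. The second observation is a coarse form of the method of types, which Kolossv\'ary \cite{types, sponges} applied to self-affine sponges. The function $\Phi^s$, and the idea of stopping at the shorter side and then projecting, are taken from \cite{fengwang, fraser, fj}.

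We collect elementary estimates in \S\ref{prel}, relate the pressure to moments in \S\ref{pressure}, and prove the formula for $q>0$ in \S\ref{lq}. The upper bound for $q=0$ needs more work and occupies \S\ref{box}. The remaining counterexamples are in \S\ref{examples} and some questions are in \S\ref{further}. No result of \cite{fj} is used.

\section{Preliminaries}\label{prel}

\subsection{Tempered distortion}

Let $\kappa\in(0,1)$ be a lower bound for all $|f_i'|$ and $|g_i'|$, so that $\kappa^{|u|}\leq\ell(u)\leq L(u)\leq1$. The next lemma is standard, see for example \cite{gelfertrams}.

\begin{lma}\label{tempered}
After enlarging $c_n$, keeping $c_n^{1/n}\to1$, we have $|f_u'(x)|\leq c_{|u|}|f_u'(y)|$ for all $u,x,y$, and likewise for $g_u$. Consequently \eqref{wqb} also holds with $w$ or $h$ in place of $p$.
\end{lma}

\begin{proof}
The rectangles along each sequence in $\Sigma$ shrink to a point, so $d_k=\max_{|u|=k}L(u)\to0$ by compactness. By the chain rule, $\log|f_u'|$ oscillates by $\lesssim\sum_{k<|u|}d_k^{\alpha_f}=o(|u|)$. Finally, by the mean value theorem $w(u_1\dots u_k)$ is a product of values of the $|f_{u_l}'|$, and $w(u_l)$ is itself a value of $|f_{u_l}'|$.
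\end{proof}

\subsection{Comparing moments}

Suppose $\mathcal A$ and $\mathcal B$ are finite partitions of a finite measure space, and each member of either meets at most $M$ members of the other. Bounding the mass of $A\in\mathcal A$ by $M$ times that of the heaviest $B\in\mathcal B$ which meets it gives
\begin{equation}\label{partitions}
\sum_{A\in\mathcal A}\nu(A)^q\leq M^{1+q}\sum_{B\in\mathcal B}\nu(B)^q,
\end{equation}
where $0^0=0$, and the same holds with the partitions exchanged. Similarly, closed and half-open mesh cubes give comparable moments, and we use half-open ones. Let $\mu_u$ be the image of $\PP|_{[u]}$ under $\Pi$. A set of words is \emph{prefix-free} if none of its members is a proper prefix of another.

\begin{lma}\label{moments}
There is $C=C(q)$ such that, for $\lambda\geq1$, the following agree up to a factor $C\lambda^C$:
\begin{enumerate}[(i)]
\item $D_\delta(\nu)$ and $D_{\lambda\delta}(\nu)$, for any finite measure $\nu$ on $[0,1]^2$;
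\item $D_\delta(\sum_{u\in\mathcal S}\mu_u)$ and $\sum_{u\in\mathcal S}D_\delta(\mu_u)$, if $\mathcal S$ is prefix-free and $\ell(u)\geq\delta/\lambda$ for all $u\in\mathcal S$.
\end{enumerate}
\end{lma}

\begin{proof}
Part (i) is immediate from \eqref{partitions}. In (ii) the rectangles $S_u([0,1]^2)$ have disjoint interiors and sides at least $\delta/\lambda$, so a $\delta$-square $Q$ meets $\lesssim\lambda^2$ of them. Apply \eqref{partitions} on $\bigcup_{u\in\mathcal S}[u]$ to the partition given by the sets $\Pi^{-1}(Q)$ and its refinement by the cylinders $[u]$.
\end{proof}

\subsection{Contraction on average}

Our hypothesis for $q>0$ is that, for some $\theta\in(0,1)$,
\begin{equation}\label{average}
\sum_{u\in\I^n}p(u)L(u)\lesssim\theta^n.
\end{equation}
It is used through Markov's inequality: the words of length $m$ with $L(u)>r$ have total mass $\lesssim\theta^m/r$. It holds for every measure if the system is uniformly contracting.

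\begin{lma}\label{qb}
Every quasi-Bernoulli measure on a parabolic carpet satisfies \eqref{average}.
\end{lma}

\begin{proof}
The function $\Delta(u)=\max\{\norm{f_u'},\norm{g_u'}\}$ is submultiplicative, and $L\leq\Delta\leq1$. Since there are two columns, some word of length $n$ has width at most $2^{-n}$, and so has $\norm{f_u'}\leq c_n2^{-n}<1$ if $n$ is large. Concatenating it with a similar word for $g$ gives a word $v_0$ with $\Delta(v_0)<1$. As $p(uv_0)\gtrsim p(u)$, there is $\eta<1$ such that
\[
\sum_{|v|=|v_0|}p(uv)\Delta(uv)\leq\Delta(u)\big(p(u)-(1-\Delta(v_0))p(uv_0)\big)\leq\eta\,p(u)\Delta(u)
\]
for all $u$. Iterating this proves the lemma.
\end{proof}

\section{Topological pressure for parabolic carpets}\label{pressure}

Fix $q\geq0$. From here to the end of \S\ref{lower} we assume that either the carpet is diagonal or $t_f$ and $t_g$ exist. The first lemma gives $\Phi^0$ its geometric meaning.

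\begin{lma}\label{local}
If $q=0$ or \eqref{average} holds, then $D_{\ell(u)}(\mu_u)=e^{o(n)}\Phi^0(u)$ for $u\in\I^n$.
\end{lma}

\begin{proof}
For a diagonal carpet both $D_{\ell(u)}(\mu_u)$ and $\Phi^0(u)$ are $\approx p(u)^q$. Otherwise, suppose by symmetry that $w(u)\geq h(u)$, and put $r=h(u)/w(u)\in[\kappa^n,1]$. Define a probability measure on $\Sigma$ by $\PP_u(A)=\PP(uA)/p(u)$. Let $\nu_u$ be its image under $\pi_1\Pi$, and let $\nu=\pi_1\mu$.

Partition $\Sigma$ in two ways: according to the $h(u)$-square containing $S_u(\Pi\omega)$, and according to the $r$-interval containing $\pi_1\Pi\omega$. By Lemma \ref{tempered}, \eqref{partitions} applies with $M\lesssim c_n$, and so
\[
D_{\ell(u)}(\mu_u)=e^{o(n)}p(u)^qD_r(\nu_u).
\]
Since $r\geq\kappa^n$, the definition of $t_f$ gives $D_r(\nu)=e^{o(n)}r^{-t_f}$. It remains to show that $D_r(\nu_u)=e^{o(n)}D_r(\nu)$. For $q=0$ this holds because the two measures have the same support.

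For $q>0$, fix an integer $K$ with $\theta^{Kq}\leq\kappa^{1+2q}$ and put $m=Kn$. The words $v\in\I^m$ with $w(v)>r$ have total $\PP$-mass $E\lesssim\theta^m/r$, so $E^q/r\lesssim r^q$. By \eqref{wqb}, $\PP_u$ and $\PP$ agree on cylinders of length $m$ up to the factor $c_nc_m=e^{o(n)}$. Hence, if $B$ is an $r$-interval and $B'$ is its union with its two neighbours,
\[
\nu_u(B)\leq c_nc_m(\nu(B')+E)\qquad\text{and}\qquad\nu(B)\leq c_nc_m(\nu_u(B')+E).
\]
Take $q$th powers and sum over the $\lesssim1/r$ intervals $B$. The error $E^q/r\lesssim r^q$ can be absorbed, because any probability measure on $[0,1]$ gives mass $\gtrsim r$ to some $r$-interval.
\end{proof}

The second lemma finds a subsystem whose rectangles all have nearly the same shape and which carries almost all of the pressure.

\begin{lma}\label{shape}
Fix $s\in\R$. There are sets $\Gamma_n\subseteq\I^n$ and numbers $r_n\in(0,1)$ and $\epsilon_n\to0$ such that, for all $n,k\geq1$,
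\[
r_n^k\leq\ell(u)\leq e^{\epsilon_nnk}r_n^k\quad\text{for all }u\in\Gamma_n^k,\qquad\text{and}\qquad\sum_{u\in\Gamma_n^k}\Phi^s(u)\geq e^{-\epsilon_nnk}Z_n(s)^k.
\]
In particular, the limit $P(s,q)$ exists.
\end{lma}

\begin{proof}
The integer parts of $\log w$ and $\log h$ divide $\I^n$ into $\lesssim n^2$ classes. Let $\Gamma_n$ be a class contributing $\gtrsim Z_n(s)/n^2$ to $Z_n(s)$, pick $v\in\Gamma_n$, and put $r_n=\ell(v)/(ec_n)$. If $u=u_1\dots u_k$ with each $u_l\in\Gamma_n$, then by Lemma \ref{tempered} the numbers $w(u)$ and $h(u)$ are within a factor $(ec_n)^k$ of $w(v)^k$ and $h(v)^k$. This gives the bounds on $\ell(u)$.

Next, $\log(\Phi^s/p^q)$ is a continuous function of $(\log w,\log h)$ which is linear on each side of the diagonal. It is therefore Lipschitz and positively homogeneous. Together with \eqref{wqb}, this gives $\Phi^s(u)\geq(ec_n)^{-Ck}\prod_l\Phi^s(u_l)$ with $C$ independent of $n$ and $k$. Summing over $\Gamma_n^k$ gives the second estimate.

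Appending a letter to a word of length $m$ changes $p$, $w$ and $h$, and hence $\Phi^s$, by a factor $e^{o(m)}$. Thus $\liminf_mZ_m(s)^{1/m}\geq e^{-\epsilon_n}Z_n(s)^{1/n}$ for every $n$, and the limit exists.
\end{proof}

\section{$L^q$-spectrum of weakly quasi-Bernoulli measures on parabolic carpets}\label{lq}

\begin{thm}\label{lqthm}
Let $\mu$ be a weakly quasi-Bernoulli measure on a parabolic carpet which satisfies \eqref{average}. Then, for every $q>0$, the spectra $t_f$ and $t_g$ exist and
\[
\tau_\mu(q)=\beta(q).
\]
In particular, this holds for every quasi-Bernoulli measure on every parabolic carpet.
\end{thm}

\subsection{Proof of the upper bound in Theorem \ref{lqthm}}\label{upper}

Suppose $P(s,q)\leq1$, so that $Z_n(s)\leq e^{o(n)}$. For small $\delta>0$ put $m=\lceil K\log(1/\delta)\rceil$, where the constant $K$ is so large that $\delta^{-2}(\theta^m/\delta)^q\leq\delta^{-s}$. Writing $u^-$ for $u$ without its last letter, let
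\[
\mathcal S=\{u:1\leq|u|\leq m,\ \ell(u)\leq\delta<\ell(u^-)\}.
\]
This set is prefix-free. By \eqref{average}, the measure $\mu-\sum_{u\in\mathcal S}\mu_u$ has mass $\lesssim\theta^m/\delta$, so its moment at scale $\delta$ is $\lesssim\delta^{-s}$.

Any factor $e^{o(n)}$ with $n\leq m$ is $\delta^{o(1)}$. In particular, Lemma \ref{tempered} gives $\ell(u)=\delta^{1+o(1)}$ for $u\in\mathcal S$. By Lemmas \ref{moments} and \ref{local},
\[
D_\delta\Big(\sum_{u\in\mathcal S}\mu_u\Big)=\delta^{o(1)}\sum_{u\in\mathcal S}\Phi^0(u)=\delta^{-s+o(1)}\sum_{u\in\mathcal S}\Phi^s(u)\leq\delta^{-s+o(1)}\sum_{n\leq m}Z_n(s)\leq\delta^{-s+o(1)}.
\]
Since $(x+y)^q\leq2^q(x^q+y^q)$, we obtain $\overline\tau_\mu(q)\leq s$. Hence $\overline\tau_\mu(q)\leq\beta(q)$.

\subsection{Proof of the lower bound in Theorem \ref{lqthm}}\label{lower}

This argument also works for $q=0$, without \eqref{average}. Let $s<\beta(q)$, so that $P(s,q)>1$, and put $\delta=r_n^k$. Lemmas \ref{moments}, \ref{local} and \ref{shape} give
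\[
D_\delta(\mu)\gtrsim\sum_{u\in\Gamma_n^k}D_\delta(\mu_u)\geq e^{-\epsilon_n'nk}\sum_{u\in\Gamma_n^k}\Phi^0(u)\geq\delta^{-s}\big(e^{-\epsilon_n''n}Z_n(s)\big)^k,
\]
where $\epsilon_n',\epsilon_n''\to0$ do not depend on $k$. Fix $n$ so large that the last bracket exceeds $1$. Then $D_\delta(\mu)\gtrsim\delta^{-s}$ along the geometric sequence $\delta=r_n^k$, and so for all $\delta<1$ by Lemma \ref{moments}(i). Hence $\underline\tau_\mu(q)\geq\beta(q)$.

\subsection{Theorem \ref{lqthm}: spectra of the projections}

We have now proved the theorem for diagonal carpets, and for all others provided $t_f$ and $t_g$ exist. Identify letters in the same column. The image of $\PP$ under this identification satisfies \eqref{wqb}, as one sees by summing over the identified words. For the diagonal carpet generated by the distinct maps $(f_i,f_i)$ it also satisfies \eqref{average}, because $w\leq L$. The resulting measure on the diagonal has the same moments as $\pi_1\mu$. So $t_f$ exists by the diagonal case, and so does $t_g$. With Lemma \ref{qb}, this completes the proof. \qed

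\section{Box dimension of parabolic carpets}\label{box}

When $q=0$ long words cannot be discarded, and Proposition \ref{ex3} shows that a further assumption on the maps is needed. Let $z_i$ be the fixed point of $f_i$. We use the following conditions, together with the same conditions for the $g_i$.
\begin{enumerate}
\item[B1] There is $M\geq0$ such that $\norm{f_{uijv}'}<1$ whenever $f_i\neq f_j$ and $|u|=|v|=M$.
\item[B2] $\sum_n|f_i^n(J)|^{\alpha_f}<\infty$ for every $i$ and every closed interval $J\subseteq[0,1]\setminus\{z_i\}$.
\end{enumerate}
Unlike the sums in (H), condition B2 also controls the gaps of the projections of $F$. Both conditions hold for uniform contractions. They also hold, with $M=0$, for the inverse branches of the Manneville--Pomeau map with parameter $\alpha=\alpha_f$, whose fundamental intervals have lengths $\approx n^{-1-1/\alpha}$.

\begin{thm}\label{boxthm}
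Let $F$ be a parabolic carpet such that, for some $m$, the system $\{S_u\}_{u\in\I^m}$ satisfies \textup{B1} and \textup{B2}. Then the box dimensions $t_f$ and $t_g$ of its projections exist, and
\[
\bd F=\pd F=\beta(0).
\]
In particular, this holds whenever the maps $f_i,g_i$ are $C^{1+\textup{Lip}}$.
\end{thm}

Passing to $\I^m$ changes neither $F$ nor $\beta(0)$, so until \S\ref{lip} we assume B1 and B2. The plan is to show that a certain series converges once the words ending in a repeated letter are removed, and then to cover $F$ using only the remaining words. As in Mauldin and Urba\'nski \cite{parifs}, we group letters into blocks $i^nj$.

\subsection{Distortion estimates}

The interval $f_i([0,1])$ is a neighbourhood of $z_i$ relative to $[0,1]$. By A3 it follows that $z_i\notin f_j([0,1])$ when $f_j\neq f_i$. We say that a word \emph{changes column} at each pair of adjacent letters lying in different columns. Parts (ii) and (iii) below follow the usual two-step calculation, which also appears in \cite[Lemma 2.3]{fj}.

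\begin{lma}\label{distortion}
The following hold, as do their analogues for the $g_i$ and rows.
\begin{enumerate}[(i)]
\item There is $\rho<1$ such that $\norm{f_u'}\lesssim\rho^r$ whenever $u$ changes column at least $r$ times.
\item The iterates of $f_i$ have bounded distortion on each closed interval $J$ not containing $z_i$.
\item If a fixed word $v$ changes column, then $\{f_{uv}\}_{u\in\I^*}$ has bounded distortion on $[0,1]$.
\item If $f_i\neq f_j$, $b>0$ and $\sum_n\norm{f_{i^nj}'}^b<\infty$, then for each fixed $x\in[0,1]$ we have $N_\delta(\{f_{i^nj}(x):n\geq1\})\lesssim\delta^{-b}$ for $\delta\leq1$.
\end{enumerate}
\end{lma}

\begin{proof}
(i) The word $u$ contains at least $(r-2M)/(2M+2)$ disjoint subwords of the form in B1.

(ii) For $x,y\in J$ the chain rule gives
\[
\big|\log|(f_i^n)'(x)|-\log|(f_i^n)'(y)|\big|\lesssim\sum_{k<n}|f_i^k(x)-f_i^k(y)|^{\alpha_f},
\]
which is bounded by B2. It follows that $|f_i^k(x)-f_i^k(y)|\lesssim|f_i^k(J)|\,|x-y|$, so the displayed sum is in fact $\lesssim|x-y|^{\alpha_f}$, with a constant depending on $J$.

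(iii) A fixed suffix contributes bounded distortion, so we may take $v=ij$ with $f_i\neq f_j$. Split $uv$ into maximal runs of letters from one column, numbered from the right. The first run is the single letter $j$. For $r\geq2$, the $r$th run is an iterate of one map, acting on an interval which lies in the range of a different map and has length $\lesssim\rho^r$ by (i). By the last estimate in (ii), $\log|f_{uv}'|$ oscillates by $\lesssim\sum_r\rho^{r\alpha_f}<\infty$.

(iv) We may assume $b\leq1$. Put $x_n=f_{i^nj}(x)$. Since $f_i^2$ is increasing and $x_0\neq z_i$, the interval between $x_0$ and $x_2$ misses $z_i$. So (ii) gives $|x_n-x_{n+2}|\lesssim|(f_i^n)'(x_0)|\lesssim\norm{f_{i^nj}'}$. Covering the even and the odd terms separately, in order, requires
\[
\lesssim1+\sum_n\min\{1,|x_n-x_{n+2}|/\delta\}\leq1+\delta^{-b}\sum_n|x_n-x_{n+2}|^b\lesssim\delta^{-b}
\]
intervals of length $\delta$.
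\end{proof}

\subsection{A convergent series}

Call a word \emph{reduced} if it ends with two distinct letters, and \emph{straight} if its letters all lie in one column or all lie in one row. By A3, two distinct letters cannot share both a column and a row.

\begin{lma}\label{series}
Let $a,b\geq0$ satisfy $\sum_{u\in\I^n}w(u)^ah(u)^b\leq e^{o(n)}$, and let $\epsilon>0$. Then the function $\psi(u)=\norm{f_u'}^{a+\epsilon}\norm{g_u'}^{b+\epsilon}$ is summable over the reduced words.
\end{lma}

\begin{proof}
\emph{Step 1.} Fix a reduced word $v$. Let $\J$ be the column or row containing its letters if $v$ is straight, and let $\J=\I$ otherwise. We show that $\psi$ is summable over the semigroup $G=\{uv:u\in\J^*\}$.

For $u,u'\in G$ we have $\norm{f_{uu'}'}\gtrsim\norm{f_u'}\norm{f_{u'}'}$. If $v$ changes column, this follows from Lemma \ref{distortion}(iii). If it does not, all these maps are iterates of one $f_i$. Then either $f_i$ is parabolic and all the norms equal $1$, or $|f_i^n([0,1])|$ decays exponentially and the iterates have bounded distortion. The same applies to $g$. Thus $\psi_0(u)=\norm{f_u'}^a\norm{g_u'}^b$ satisfies $\psi_0(uu')\geq C^{-1}\psi_0(u)\psi_0(u')$ on $G$, for some $C\geq1$.

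Let $A\subseteq G$ be finite and prefix-free. The concatenations of $k$ words of $A$ are distinct and have length $O(k)$. The hypothesis and Lemma \ref{tempered} give $(C^{-1}\sum_A\psi_0)^k\leq e^{o(k)}$, and hence $\sum_A\psi_0\leq C$. This bound passes to infinite prefix-free sets. The words of $G$ with exactly $r$ occurrences of $v$ form such a set, and on it $\norm{f_u'}\norm{g_u'}\lesssim\rho^r$ by Lemma \ref{distortion}(i). Therefore $\sum_G\psi\lesssim\sum_r\rho^{\epsilon r}<\infty$.

\emph{Step 2.} By Step 1 with $|v|=2$, $\psi$ is summable over the straight reduced words, and over the words whose last two letters do not form a straight word. Choose $m\geq1$ so that the straight reduced words longer than $m$ contribute at most $1/2$. Every other reduced word can be written as
\[
u=u'\,l\,i^rj\,u'',\qquad r\geq1,\quad i\neq j,
\]
where $l$ is a letter and $i^rju''$ is the longest straight suffix of $u$. Note that $li^rj$ is not straight, that $l\neq i$, and that $u''$ is either straight and reduced or of length at most one.

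If $r\leq m$, use $\psi(u)\leq\psi(u'li^rj)\psi(u'')$. By Step 1, applied to the finitely many words $li^rj$, these $u$ have finite total. If $r>m$, use $\psi(u)\leq\psi(u'li)\psi(i^{r-1}ju'')$. Here $u'li$ is reduced, and $i^{r-1}ju''$ is straight, reduced and longer than $m$. So the sum $V_N$ of $\psi$ over reduced words of length at most $N$ satisfies $V_N\leq C'+V_N/2$, with $C'$ independent of $N$. The lemma follows.
\end{proof}

\subsection{Proof of the dimension formula in Theorem \ref{boxthm}}

A \emph{block} is a word $i^nj$ with $n\geq1$ and $i\neq j$. For $\delta\in(0,1)$ let $\mathcal U$ be the set of concatenations $u$ of blocks, including the empty word, for which
\[
W_u:=\norm{f_u'}/\delta\geq1\qquad\text{and}\qquad H_u:=\norm{g_u'}/\delta\geq1.
\]
Non-empty words in $\mathcal U$ are reduced. A sequence which is not eventually constant is an infinite concatenation of blocks. By Lemma \ref{distortion}(i) it has a prefix $ui^nj\notin\mathcal U$ with $u\in\mathcal U$ and $i^nj$ a block. Such sequences are dense in $\Sigma$. It therefore suffices to cover the sets
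\[
X=X(u,i,j)=\bigcup\big\{S_{ui^nj}(F):n\geq1,\ \norm{g_{ui^nj}'}<\delta\big\}\qquad(u\in\mathcal U,\ i\neq j)
\]
and their analogues with $f$ in place of $g$. Fix $y\in\pi_2F$ and $\epsilon>0$.

\emph{Diagonal carpets.} Let $s>\beta(0)$, noting that $\beta(0)\geq0$. By Lemma \ref{series}, $\norm{g_u'}^{s+2\epsilon}$ is summable over reduced words. The set $X$ lies on the diagonal, and $\pi_2X$ lies within $\delta$ of $g_u(\{g_{i^nj}(y):n\geq1\})$. So $N_\delta(X)\lesssim H_u^{s+2\epsilon}$ by Lemma \ref{distortion}(iv) at scale $1/H_u$. Summing gives $N_\delta(F)\lesssim\delta^{-s-2\epsilon}$. With \S\ref{lower}, this proves $\bd F=\beta(0)$.

\emph{General carpets.} By the diagonal case, $t_f$ exists and equals the value of $\beta(0)$ for the carpet generated by the maps $(f_i,f_i)$. For $s<t_f$ we have $\Phi^s\geq w^s$, and so $P(s,0)>1$. Hence $\beta(0)\geq t_f$, and similarly $t_g$ exists and $\beta(0)\geq t_g$.

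By \S\ref{lower}, it is enough to show that $\overline\dim_{\textup B}F\leq s$ for each $s>\beta(0)$. Since $F\subseteq\pi_1F\times\pi_2F$, we may assume $s\leq t_f+t_g$. Then
\[
\Phi^s=\max\{w^{t_f}h^{s-t_f},\,w^{s-t_g}h^{t_g}\}.
\]
Put $(a,b)=(t_f+\epsilon,s-t_f+\epsilon)$ and $(a',b')=(s-t_g+\epsilon,t_g+\epsilon)$. As $P(s,0)\leq1$, Lemma \ref{series} gives
\begin{equation}\label{converges}
\sum_{u\text{ reduced}}\big(\norm{f_u'}^a\norm{g_u'}^b+\norm{f_u'}^{a'}\norm{g_u'}^{b'}\big)<\infty.
\end{equation}
Also $N_\delta(f_u(\pi_1F))\lesssim W_u^a$ and $N_\delta(g_u(\pi_2F))\lesssim H_u^{b'}$ for $u\in\mathcal U$. The set $X$ lies within $\delta$ of
\[
X'=\bigcup_{n\geq1}f_{ui^nj}(\pi_1F)\times\{g_{ui^nj}(y)\}\subseteq f_u(\pi_1F)\times g_u(\pi_2F),
\]
which we cover as follows.

\emph{Case 1: $f_i\neq f_j$.} Restrict $n$ to one parity. Since $f_i^2$ and $g_i^2$ are increasing, the points $g_{ui^nj}(y)$ move monotonically with $n$, and so do the intervals $f_{ui^nj}([0,1])$, which have disjoint interiors. So this half of $X'$ lies on a monotone curve. Along it, each new mesh square lies in a new vertical or a new horizontal strip of the mesh. Hence $N_\delta(X')\lesssim W_u^a+H_u^{b'}$.

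\emph{Case 2: $f_i=f_j$ is parabolic.} Here $g_i\neq g_j$ and $\norm{f_{i^nj}'}=1$, so $\sum_n\norm{g_{i^nj}'}^b<\infty$ by \eqref{converges}. Lemma \ref{distortion}(iv) gives $N_\delta(\pi_2X')\lesssim H_u^b$. Hence $N_\delta(X')\lesssim W_u^aH_u^b$.

\emph{Case 3: $f_i=f_j$ is not parabolic.} Here $\norm{f_{i^nj}'}\lesssim\eta^n$ for some $\eta<1$. The terms with $\norm{f_{ui^nj}'}\geq\delta$ require $\lesssim\sum_n(W_u\eta^n)^a\lesssim W_u^a$ squares. The others lie over nested intervals of length less than $\delta$, and together require $\lesssim H_u^{b'}$ squares.

In all cases $N_\delta(X)\lesssim W_u^aH_u^b+W_u^{a'}H_u^{b'}$. This bound is symmetric in the two coordinates, so it also holds for the analogous sets defined using $f$. Since $a+b=a'+b'=s+2\epsilon$, summing and applying \eqref{converges} gives $N_\delta(F)\lesssim\delta^{-s-2\epsilon}$. Thus $\bd F=\beta(0)$.

Finally, the packing and upper box dimensions of a compact set agree if all its non-empty relatively open subsets have the same upper box dimension \cite[Corollary 3.9]{falconer}. Every such subset of $F$ contains a bi-Lipschitz copy $S_u(F)$ of $F$, so $\pd F=\bd F$.

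\subsection{Theorem \ref{boxthm}: maps with Lipschitz derivative}\label{lip}

Condition B1 is immediate under the customary assumption that $|f_i'|<1$ away from $z_i$. However, A1 allows $|f_i'|=1$ at other points too, and most of the next proof serves only to cover that possibility. It is a Denjoy-type argument, in the spirit of Ma\~n\'e's hyperbolicity theorem \cite{mane}.

\begin{lma}\label{liplemma}
If $\alpha_f=\alpha_g=1$, then $\{S_u\}_{u\in\I^m}$ satisfies \textup{B1} and \textup{B2} for some $m$.
\end{lma}

\begin{proof}
For B2, choose an even $k$ such that $f_i^k(J)$ lies strictly between $z_i$ and $J$. The intervals $f_i^{kn}(J)$ are disjoint, so $\sum_n|f_i^n(J)|\leq k$. This applies equally to any $f_u$ or $g_u$.

For B1 we work on the line. Assume the $f_i$ are distinct, and write $\Pi$ for their coding map and $\sigma$ for the shift. By A3, $\Pi$ is at most two-to-one, and every code of a point of $f_u((0,1))$ begins with $u$. Consider the subshift of two-sided sequences all of whose subwords $u$ have $\norm{f_u'}=1$. It suffices to show that it is finite. Indeed, take $m$ to be a common multiple of the periods which occur, for both $f$ and $g$. Over the alphabet $\I^m$ all such sequences are then constant, and B1 follows by compactness.

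Let $\Lambda$ be the set of right halves of these sequences, so that $\sigma\Lambda=\Lambda$. If $u\omega\in\Lambda$, then $|f_u'(\Pi\omega)|=1$ by continuity. An interval of length $d$ containing a point where $|f_i'|=1$ has an image of length at least $\max\{d-Cd^2,\kappa d\}\geq d/(1+C'd)$. By induction,
\begin{equation}\label{slow}
|f_u(J)|\geq\frac1{|J|^{-1}+C'|u|}\qquad\text{whenever }u\omega\in\Lambda\text{ and }\Pi\omega\in\overline J.
\end{equation}

Suppose first that $\Lambda$ is countable. Then $\Pi\Lambda$ is a compact null set, so the total length of the $n$th level intervals meeting it tends to $0$. By \eqref{slow}, only $o(n)$ words of length $n$ occur in $\Lambda$. A subshift with at most $n$ words of some length $n$ is finite, by the Morse--Hedlund theorem \cite{mh}, and we are done.

Suppose instead that $\Lambda$ is uncountable, and let $Y$ be its set of condensation points. Then $Y$ is non-empty and perfect, and $\sigma Y=Y$ because $\sigma:\Lambda\to\Lambda$ is onto and is injective on each of the finitely many cylinders $[i]$. Every word has an extension with $\norm{f_u'}<1$, as in the proof of Lemma \ref{qb}, so $\Pi Y$ is nowhere dense. Call a component of $(0,1)\setminus\Pi Y$ a \emph{gap}, and call $\omega\in Y$ \emph{exposed} if $\Pi\omega$ is an endpoint of a gap. Every cylinder meeting $Y$ contains infinitely many exposed points. Since $\sigma Y\subseteq Y$, each $f_u$ maps gaps into gaps. Hence $u\omega$ is exposed whenever $\omega$ is exposed and $u\omega\in Y$.

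We claim that some exposed point is not periodic. If not, take an exposed point $\omega=v^\infty$. Its preimages in $Y$ under $\sigma^{|v|}$ are exposed, hence periodic, hence equal to $\omega$. By compactness and $\sigma Y=Y$, there is $k$ such that $v\omega'\in Y$ for all $\omega'\in Y\cap[v^k]$. Take an exposed $\omega'\neq\omega$ in $[v^k]$. The points $v^n\omega'$ are distinct and exposed. Being periodic, they all lie on the finite orbit of $\omega'$, which is absurd.

So let $\omega$ be exposed and not periodic, with adjacent gap $J$. For each $n$ choose $u_n\in\I^n$ with $u_n\omega\in Y$. These points are distinct, and $f_{u_n}(J)$ lies in a gap with endpoint $\Pi(u_n\omega)$. Each gap is used at most four times, so $\sum_n|f_{u_n}(J)|\leq4$. This contradicts \eqref{slow}.
\end{proof}

This completes the proof of Theorem \ref{boxthm}.

\section{Further counterexamples}\label{examples}

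\subsection{Positive $q$}

The next example is a perturbation of a familiar object, an atomic conformal measure on the preimages of a parabolic point (see \cite{parifs} for conformal measures in this setting). For $q<1$ it contradicts \cite[Theorem 6.1]{fj} under either reading of the definition of $\beta$.

\begin{prop}\label{ex2}
For each $q>0$ there is a measure on a real analytic parabolic carpet which satisfies \eqref{wqb} and \textup{(H)}, and for which $\beta(q)<0$ and $\underline\tau_\mu(q)\geq\max\{0,(1-q)/2\}$.
\end{prop}

\begin{proof}
Take the diagonal carpet with $f_1(x)=x/(1+2x)$, $f_2(x)=(x+1)/3$ and $f_3(x)=(x+2)/3$, and let $i_0=3$. The sums in (H) converge with $\alpha_f=\alpha_g=1$, as the intervals involved have disjoint interiors. Fix $\xi\geq2$ with $\xi q>1$.

Give the sequence $u1^\infty$ the mass $f_u'(0)^\xi$. This is well defined because $f_1(0)=0$ and $f_1'(0)=1$. The total mass is finite because
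\[
\sum_{n\geq0}\sum_{j=2,3}\norm{f_{1^nj}'}^\xi\leq\frac29\sum_{n\geq0}(1+2n/3)^{-4}\leq\frac13.
\]
Normalise to obtain a probability measure $\PP_0$. By the chain rule,
\[
\PP_0([uv])=\int_{[v]}f_u'(\pi_1\Pi\omega)^\xi\,d\PP_0(\omega).
\]
Hence $\PP_0([u])=e^{o(|u|)}w(u)^\xi$. The system satisfies B1 and B2, and $f_3$ is affine, so by Lemma \ref{distortion}(iii) the maps $f_u$ with $u$ ending in $3$ have bounded distortion. For these $u$ we get $\PP_0([uv])\approx\PP_0([u])\PP_0([v])$.

Let $\PP_1$ give mass $m_n$, as in \eqref{masses}, to $1^n21^\infty$, and put $\PP=(\PP_0+\PP_1)/2$. The measure $\PP_1$ charges only the words $1^n$ and $1^n21^k$. None of these ends in $3$, so (H) holds. All of them have $w(u)\gtrsim|u|^{-3}$, so $|\log(p(u)/w(u)^\xi)|\leq|u|\eta_{|u|}$ for some sequence $\eta_n$ decreasing to $0$. As $n\eta_n$ is subadditive, \eqref{wqb} follows from Lemma \ref{tempered}.

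Since $\sum_{u\in\I^n}w(u)\leq1$, we have $\beta(q)\leq1-\xi q<0$. On the other hand, $\mu$ has atoms, so $\underline\tau_\mu(q)\geq0$. The atoms with coordinates $1/(2n+3)$, $n\leq N$, are $\gtrsim N^{-2}$ apart and have masses at least $N^{-1-o(1)}$. Taking $\delta\approx N^{-2}$ gives $\underline\tau_\mu(q)\geq(1-q)/2$.
\end{proof}

\subsection{Box dimension}

In the last example the parabolic map contracts the Cantor set much more strongly than it contracts the gaps.

\begin{prop}\label{ex3}
There is a $C^{1+1/2}$ parabolic carpet which satisfies \textup{(H)} for every Bernoulli measure, and for which $\beta(0)\leq1/3$ and $\underline\dim_{\textup B}F\geq1/2$.
\end{prop}

\begin{proof}
Choose a smooth function $\varphi$ supported in $[-1/4,1/4]$, with $-4\leq\varphi'\leq1$, and with $\varphi(x)=-4x$ on some interval $[-c,c]$. For a large integer $N$ put
\[
f_1(x)=\frac{x}{1+x}+\sum_{n\geq N}n^{-3}\varphi\big(n^2(x-1/n)\big).
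\]
The terms of the series have disjoint supports. Over a distance $d$, the derivative of the $n$th term changes by $\lesssim\min\{1/n,nd\}\leq d^{1/2}$, so $f_1$ is $C^{1+1/2}$. On the $n$th support,
\[
f_1'(x)=1-\frac2n+\frac1n\varphi'\big(n^2(x-1/n)\big)+O(n^{-2}).
\]
So, if $N$ is large, $f_1$ satisfies A1 and A2, and $f_1'\leq(n/(n+1))^4$ on $U_n=\{x:|x-1/n|\leq cn^{-2}\}$ for $n\geq N$. Since $f_1(1/n)=1/(n+1)$ for all $n\geq1$, it follows that $f_1(U_n)\subseteq U_{n+1}$ for $n\geq N$.

Let $f_2(x)=1-r+rx$ with $0<r\leq cN^{-2}$, and take the diagonal carpet with $i_0=2$. Then $f_1^{N-1}f_2([0,1])\subseteq U_N$, and therefore
\[
\norm{f_{1^n2}'}\leq rN^4(n+1)^{-4}\qquad(n\geq0).
\]
Thus (H) holds with $\alpha_f=\alpha_g=1/2$. For small $r$ we also have $R:=\sum_n\norm{f_{1^n2}'}^{1/3}<1$. Splitting words as in Proposition \ref{ex1} gives $\sum_{u\in\I^n}w(u)^{1/3}\leq\sum_{k\geq0}R^k$, so $\beta(0)\leq1/3$. But $f_2$ fixes $1$, so $F$ contains the points $(1/n,1/n)$, which form a set of box dimension $1/2$.
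\end{proof}

\section{Further directions and questions}\label{further}

\subsection{Measures with heavy tails}

We have not determined which of the measures violating \eqref{average} still satisfy $\tau_\mu=\beta$. In Proposition \ref{ex1} the spectrum for $q>1$ is dictated by the local dimension at the parabolic point. Is there a formula combining the pressure with such local dimensions, for measures with regularly varying tails? Proposition \ref{ex2} suggests that some regularity of this kind is needed.

\subsection{Carpets of low regularity}

Does the box dimension of a parabolic carpet always exist when B2 fails? The question already arises for diagonal carpets, where \S\ref{lower} shows that $\beta(0)$ is a lower bound and Proposition \ref{ex3} shows that it need not be attained.

\begin{thebibliography}{99}

\bibitem{falconer} K. J. Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, 2nd ed., Wiley, 2003.

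\bibitem{ffl} K. J. Falconer, J. M. Fraser and L. D. Lee, $L^q$-spectra of measures on planar non-conformal attractors, \emph{Ergodic Theory Dynam. Systems} \textbf{41} (2021), 3288--3306.

\bibitem{fengwang} D.-J. Feng and Y. Wang, A class of self-affine sets and self-affine measures, \emph{J. Fourier Anal. Appl.} \textbf{11} (2005), 107--124.

\bibitem{fraser} J. M. Fraser, On the $L^q$-spectrum of planar self-affine measures, \emph{Trans. Amer. Math. Soc.} \textbf{368} (2016), 5579--5620.

\bibitem{fj} J. M. Fraser and N. Jurga, Parabolic carpets, arXiv:2202.02066. All statements and numbering refer to the arXiv version.

\bibitem{gelfertrams} K. Gelfert and M. Rams, The Lyapunov spectrum of some parabolic systems, \emph{Ergodic Theory Dynam. Systems} \textbf{29} (2009), 919--940.

\bibitem{hofbauer} F. Hofbauer, Examples for the nonuniqueness of the equilibrium state, \emph{Trans. Amer. Math. Soc.} \textbf{228} (1977), 223--241.

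\bibitem{jordanrams} T. Jordan and M. Rams, Multifractal analysis of weak Gibbs measures for non-uniformly expanding $C^1$ maps, \emph{Ergodic Theory Dynam. Systems} \textbf{31} (2011), 143--164.

\bibitem{types} I. Kolossv\'ary, Calculating box dimension with the method of types, arXiv:2102.11049.

\bibitem{sponges} I. Kolossv\'ary, The $L^q$ spectrum of self-affine measures on sponges, arXiv:2205.01043.

\bibitem{mane} R. Ma\~n\'e, Hyperbolicity, sinks and measure in one dimensional dynamics, \emph{Comm. Math. Phys.} \textbf{100} (1985), 495--524.

\bibitem{parifs} R. D. Mauldin and M. Urba\'nski, Parabolic iterated function systems, \emph{Ergodic Theory Dynam. Systems} \textbf{20} (2000), 1423--1447.

\bibitem{mh} M. Morse and G. A. Hedlund, Symbolic dynamics, \emph{Amer. J. Math.} \textbf{60} (1938), 815--866.

\bibitem{urbanski} M. Urba\'nski, Parabolic Cantor sets, \emph{Fund. Math.} \textbf{151} (1996), 241--277.

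\end{thebibliography}

\end{document}
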